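\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Ga{\Gamma}
\newcommand\iy{\infty}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbf{F}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\arraystretch{1.3}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Fractional Integral and Generalized Stieltjes Transforms\\
of Hypergeometric Functions from One Beta Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Koornwinder's 48 fractional integration formulas and
24 generalized Stieltjes transform formulas for the six solutions of the
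hypergeometric differential equation. Up to a change of variable, each formula
results from inserting Euler's integral and interchanging two integrations.
The same change of variable reduces the transmutation formulas to the behaviour
of the kernel $|x-y|^{\mu-1}$ under translations and dilations.
The parameters need not be generic, and the transmutation formulas for
fractional integrals are obtained for $\Re\mu>0$ instead of $\Re\mu>2$.
\end{abstract}

\section{Introduction}

Bateman's fractional integral \cite{Ba} raises the parameter $c$ of the Gauss
hypergeometric function by a complex amount $\mu$. Askey \& Fitch \cite{AF}
gave further formulas of this kind, and Koornwinder \cite{K} placed them in a
complete system. His main result, which is distributed over
\cite[Sections~4--7]{K}, concerns the operator
\begin{gather}
L=L_{a,b,c}:=x(1-x)D^2+\big(c-(a+b+1)x\big)D-ab
=D(\theta+c-1)-(\theta+a)(\theta+b),
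\label{L}
\end{gather}
where $D=d/dx$ and $\theta=xD$, and the six standard solutions
$w_1,\ldots,w_6$ of $Lw=0$. It has four parts.
\begin{enumerate}\itemsep=0pt
\item[(a)] There are eight weighted fractional integral operators, each of which
sends every $w_n$ to an explicit multiple of $w_n$ with shifted parameters.
\item[(b)] For every $w_n$ there are four generalized Stieltjes transforms which
send it to an explicit multiple of another solution with shifted parameters.
\item[(c)] The operators in (a), and the corresponding higher derivative
operators, are transmutation operators: they intertwine the operators \eqref{L}
for the old and the new parameters.
\item[(d)] Every $w_n$ has two Euler type integral representations.
\end{enumerate}

In \cite{K} the formulas (a) are reduced to three families. Families I and II
are proved by power series. Family III is deduced from Family II by a connection
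formula and analytic continuation. Part (b) is deduced from a ${}_3F_2$ integral
of Karp \& Sitnik \cite{KS}, which rests on Bateman's integral and Gauss's
summation formula. Part (c) depends on eight kernel identities, which are left
to direct or computer verification.

The present proof starts from the following observation. Every $w_n(x)$ is a
multiple of
\begin{gather}
\int\rho(t)\,|x-t|^{-a}\,dt,\qquad \rho(t):=|t|^{a-c}\,|1-t|^{c-b-1},
\label{rho}
\end{gather}
taken over a suitable interval, and {\em $\rho$ does not change when $a$, $b$,
$c$ are all lowered by $\mu$}. So a transform with kernel $|x-y|^{\mu-1}$ only
has to turn $|y-t|^{-a}$ into $|x-t|^{\mu-a}$. The beta integral does this on
each of the three intervals into which $x$ and $t$ divide the real line. This
one computation gives the three families and the Stieltjes transforms together.
For Families I and II alone the power series proof is equally short. The gain is
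that Family III and part (b) need no separate argument, and that one change of
variable handles all cases of (a)--(d). No connection formula, summation formula
or ${}_3F_2$ is used, and the eight computations for (c) are replaced by a
single short one.

The ingredients are classical. The treatment of Euler's integral as a fractional
integral goes back to Letnikov (see \cite[Section~7]{K}) and was exploited by
Erd\'elyi \cite{E}, see also \cite[Section~2.9]{AAR}. Euler integrals with a
fixed weight along a ladder of parameters occur in Derezi\'nski
\cite[Section~5.1]{D2}. The rule for composing a fractional integral with a
generalized Stieltjes transform is recalled in \cite[Section~8]{K}, where it
connects formulas already proved; here it serves to prove them. The commutation
rules \eqref{rules}, without boundary terms, are basic in the theory of middle
convolution, see Oshima \cite{O}. That the twelve basic parameter shifts are
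permuted by the symmetries of the equation is part of the Lie algebraic picture
of Miller \cite{M} and Derezi\'nski \cite{D1}. In \cite{K} these symmetries are
already used to relate the formulas within each family, and those in (b).

The paper is arranged as follows. Section~\ref{prel} collects what we need about
the six solutions. Section~\ref{special} treats the shift
$(a,b,c)\to(a-\mu,b-\mu,c-\mu)$ and contains the core of the proof.
Parts (a) and (b) are deduced in Section~\ref{general}, part (c) in
Section~\ref{trans}, and part (d) in Section~\ref{euler}.
No result of \cite{K} is assumed.

\section{Preliminaries about the six solutions}\label{prel}

Put $\FF(a,b;c;\tau):={}_2F_1(a,b;c;\tau)/\Ga(c)$. This function is holomorphic
for $(a,b,c)\in\CC^3$ and $\tau\in\CC\setminus[1,\iy)$, see \cite[\S~15.2]{DLMF}.
{\em Euler's integral} \cite[Theorem~2.2.1]{AAR}, a consequence of the binomial
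series and the beta integral, reads
\begin{gather}
\int_0^1 s^{b-1}(1-s)^{c-b-1}(1-\tau s)^{-a}\,ds=\Ga(b)\Ga(c-b)\,\FF(a,b;c;\tau)
\qquad(\tau<1,\;\Re c>\Re b>0).
\label{E0}
\end{gather}

We use the six solutions \cite[\S~15.10(ii)]{DLMF} in the following
normalization. The solution $f_n$ belongs to the exponent $e_n$ at the singular
point $p_n$.
\begin{center}
\begin{tabular}{|c||c|c|l|}
\hline
$n$&$p_n$&$e_n$&$f_n(x)=f_n(x;a,b,c)$\\
\hline
1&$0$&$0$&$\FF(a,b;c;x)$\\
2&$0$&$1-c$&$|x|^{1-c}\,\FF(b-c+1,a-c+1;2-c;x)$\\
3&$\iy$&$a$&$|x|^{-a}\,\FF(a,a-c+1;a-b+1;1/x)$\\
4&$\iy$&$b$&$|x|^{-b}\,\FF(b-c+1,b;b-a+1;1/x)$\\
5&$1$&$0$&$\FF(a,b;a+b-c+1;1-x)$\\
6&$1$&$c-a-b$&$|1-x|^{c-a-b}\,\FF(c-a,c-b;c-a-b+1;1-x)$\\
\hline
\end{tabular}
\end{center}
Note that $e_1+\cdots+e_6=1$. Let $\bar n$ be the other index with
$p_{\bar n}=p_n$. The lower parameter in $f_n$ is $c_n:=1+e_n-e_{\bar n}$, and
the solutions used in \cite{K} are $w_n=\Ga(c_n)f_n$.
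Let $\tau$ be the local coordinate $x$, $1/x$ or $1-x$ at $p_n$, and let $U_n$
be the arc $\tau<1$ of the circle $\RR\cup\{\iy\}$. This arc contains $p_n$ and
ends at the other two singular points. The function $f_n$ is defined on $U_n$,
except possibly at $p_n$.

With $\rho$ as in \eqref{rho} we have
\begin{gather}
\gamma_n f_n(x)=\int_{J_n(x)}\rho(t)\,|x-t|^{-a}\,dt,
\label{E}
\end{gather}
where $J_n(x)$ and $\gamma_n$ are given below, provided that both gamma functions
in $\gamma_n$ have arguments with positive real part. Indeed, the substitution in
the last column turns \eqref{E} into \eqref{E0} for the function $\FF$ occurring
in $f_n$.
\begin{center}
\begin{tabular}{|c||l|l|l|}
\hline
$n$&$J_n(x)$&$\gamma_n$&$t$\\
\hline
1&$t>1$&$\Ga(b)\Ga(c-b)$&$1/s$\\
2&$0<t/x<1$&$\Ga(a-c+1)\Ga(1-a)$&$xs$\\
3&$0<t<1$&$\Ga(a-c+1)\Ga(c-b)$&$s$\\
4&$t/x>1$&$\Ga(b)\Ga(1-a)$&$x/s$\\
5&$t<0$&$\Ga(b)\Ga(a-c+1)$&$1-1/s$\\
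6&$0<(1-t)/(1-x)<1$&$\Ga(c-b)\Ga(1-a)$&$1-(1-x)s$\\
\hline
\end{tabular}
\end{center}

For analytic continuation we need the usual estimate at a regular singular
point, uniformly in the parameters. We include its proof.

\begin{Lemma}\label{growth}
Let $\sigma\in\RR$. Then $f_1(x)=O(|x|^{-\sigma})$ as $x\to-\iy$ and
$f_6(x)=O(x^{-\sigma})$ as $x\to\iy$, uniformly on compact sets of parameters on
which $\Re a,\Re b>\sigma$.
\end{Lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\Re a,\Re b\ge\sigma+\varepsilon$ on the compact
set. The equation $Lf=0$ can be written as
$(x-1)(\theta+a)(\theta+b)f=((c-a-b-1)\theta-ab)f$. So
$Y:=(\varepsilon f,(\theta+a)f)$ satisfies
\begin{gather*}
\theta Y_1=-aY_1+\varepsilon Y_2,\qquad \theta Y_2=-bY_2+O(|Y|/|x|).
\end{gather*}
Hence $\theta|Y|^2\le(-2\sigma-\varepsilon+O(1/|x|))|Y|^2$. Thus $|x|^\sigma|Y|$
is non-increasing in $|x|$ beyond a point which does not depend on the
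parameters. At that point it is bounded, by continuity.
\end{proof}

\section{The main ideas in the case $a-$, $b-$, $c-$}\label{special}

In this section a tilde means that $(a,b,c)$ is replaced by
$(a-\mu,b-\mu,c-\mu)$. Thus $\tilde\rho=\rho$.

\subsection{Three fractional integrals and a generalized Stieltjes transform}

\begin{Proposition}\label{four}
We have
\begin{alignat}{2}
\int_{0<\frac{1-y}{1-x}<1}f_6(y)\,|x-y|^{\mu-1}\,dy
&=\Ga(\mu)\,\tilde f_6(x)
&\quad&(\Re c_6>0,\;\Re\mu>0),\label{m1}\\
\int_{y/x>1}f_3(y)\,|x-y|^{\mu-1}\,dy
&=\frac{\Ga(\mu)\Ga(a-\mu)}{\Ga(a)}\,\tilde f_3(x)
&&(\Re a>\Re\mu>0),\label{m2}\\
\int_{-\iy}^x f_1(y)\,|x-y|^{\mu-1}\,dy
&=\frac{\Ga(\mu)\Ga(a-\mu)\Ga(b-\mu)}{\Ga(a)\Ga(b)}\,\tilde f_1(x)
&&(\Re a,\Re b>\Re\mu>0),\label{m3}\\
\int_1^\iy f_6(y)\,|x-y|^{\mu-1}\,dy
&=\frac{\Ga(a-\mu)\Ga(b-\mu)}{\Ga(1-\mu)}\,\tilde f_1(x)
&&(\Re a,\Re b>\Re\mu,\;\Re c_6>0).\label{m4}
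\end{alignat}
Here $x\in(0,1)\cup(1,\iy)$ in \eqref{m1}, $x\in(-\iy,0)\cup(1,\iy)$ in
\eqref{m2}, and $x<1$ in \eqref{m3} and \eqref{m4}. The integrals converge
absolutely.
\end{Proposition}

\begin{proof}
First let the parameters be real, with
\begin{gather}
0<\mu<a<1,\qquad \mu<b<c<a+1.
\label{real}
\end{gather}
Then all constraints in the proposition hold, and \eqref{E} is valid for every
$f_n$ and every $\tilde f_n$. For real $t\ne x$ the beta integral gives
\begin{gather}
\int_Y|y-t|^{-a}\,|x-y|^{\mu-1}\,dy=\beta_Y\,|x-t|^{\mu-a},
\label{beta}
\end{gather}
where $Y$ is any of the three components of $\RR\setminus\{x,t\}$ and $\beta_Y$
is as in the table below.

Each of the four formulas sends some $f_n$ to some $\tilde f_m$. Substitute
\eqref{E} for $f_n(y)$ on the left. The integrand is positive, so we may
integrate first with respect to $y$. Then $t$ runs over $J_m(x)$, and $y$ over
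one of the components $Y$:
\begin{center}
\renewcommand\arraystretch{2.1}
\begin{tabular}{|c||c|c|l|c|c|}
\hline
formula&$n$&$m$&$Y$&$\beta_Y$&$\tilde\gamma_m/\gamma_n$\\
\hline
\eqref{m1}&6&6&between $t$ and $x$&
$\dfrac{\Ga(\mu)\Ga(1-a)}{\Ga(1-a+\mu)}$&$\dfrac{\Ga(1-a+\mu)}{\Ga(1-a)}$\\
\eqref{m2}&3&3&half-line ending at $x$&
$\dfrac{\Ga(\mu)\Ga(a-\mu)}{\Ga(a)}$&$1$\\
\eqref{m3}&1&1&half-line ending at $x$&
$\dfrac{\Ga(\mu)\Ga(a-\mu)}{\Ga(a)}$&$\dfrac{\Ga(b-\mu)}{\Ga(b)}$\\
\eqref{m4}&6&1&half-line ending at $t$&
$\dfrac{\Ga(1-a)\Ga(a-\mu)}{\Ga(1-\mu)}$&$\dfrac{\Ga(b-\mu)}{\Ga(1-a)}$\\[1ex]
\hline
\end{tabular}
\end{center}
By \eqref{beta}, and by \eqref{E} with $\tilde\rho=\rho$, the left-hand side
equals
\begin{gather*}
\frac{\beta_Y}{\gamma_n}\int_{J_m(x)}\rho(t)\,|x-t|^{-(a-\mu)}\,dt
=\beta_Y\,\frac{\tilde\gamma_m}{\gamma_n}\,\tilde f_m(x),
\end{gather*}
which is the right-hand side.

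Now fix $x$. The constraints of each formula define a convex open set in
$\CC^4$, on which the right-hand side is holomorphic. So is the left-hand side.
Indeed, locally uniformly in the parameters, the integrand is
$O(|x-y|^{\Re\mu-1})$ at an endpoint $x$, it is $O(|1-y|^{\Re c_6-1})$ at an
endpoint $1$, and it is $O(|y|^{-1-\delta})$ with $\delta>0$ at an infinite
endpoint. The last bound follows from the definition of $f_3$ or from
Lemma~\ref{growth}. The two sides agree on the non-empty open subset
\eqref{real} of $\RR^4$, hence throughout.
\end{proof}

\subsection{Transmutation property of the kernel $|x-y|^{\mu-1}$}

From \eqref{L} and $D^n\theta=(\theta+n)D^n$ we get
\begin{gather}
L_{a+n,b+n,c+n}\,D^n=D^n\,L_{a,b,c}.
\label{Dn}
\end{gather}
Apart from boundary terms, the same argument applies to
\begin{gather*}
(Sh)(x):=\int_I h(y)\,|x-y|^{\mu-1}\,dy.
\end{gather*}
Here $I$ is an open interval. Either one endpoint is $x$, the other is fixed, and
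$\Re\mu>0$; or both endpoints are fixed, $x$ is outside the closure of $I$, and
$\mu\in\CC$. Fixed endpoints may be infinite. The boundary terms will be bounded
by a multiple of
\begin{gather*}
R_h(y):=(1+|y|)^{\Re\mu-1}\,|(Nh)(y)|+(1+|y|)^{\Re\mu-2}\,|y(1-y)h(y)|,
\end{gather*}
where $(Nh)(y):=y(1-y)h'(y)+\big(c-1+(1-a-b)y\big)h(y)$.

\begin{Proposition}\label{tr}
Let $h$ be $C^2$ on $I$, and also near $x$ if $x$ is an endpoint. Assume that
$(Sh)(x)$ and $(SLh)(x)$ converge absolutely and that $\liminf R_h=0$ at each
fixed endpoint. Then $(\tilde LSh)(x)=(SLh)(x)$.
\end{Proposition}

\begin{proof}
Suppose that $x$ is an endpoint. For $m\in I$ put $K(x):=|x-m|^{\mu-1}$ and
\begin{gather*}
(S_mh)(x):=\int_m^x h(y)\,|x-y|^{\mu-1}\,dy=\int_0^{x-m}h(x-s)\,|s|^{\mu-1}\,ds.
\end{gather*}
The last expression shows that this is $C^1$ or $C^2$ in $(x,m)$ when $h$ is.
Differentiate the identities
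\begin{gather*}
(S_{m+\varepsilon}h)(x+\varepsilon)=\big(S_m\,h(\,\cdot+\varepsilon)\big)(x),
\qquad
(S_{\lambda m}h)(\lambda x)=\lambda^\mu\big(S_m\,h(\lambda\,\cdot\,)\big)(x)
\end{gather*}
at $\varepsilon=0$ and $\lambda=1$. This gives, for any $C^1$ function $h$,
\begin{gather}
DS_mh=S_mDh+h(m)K,\qquad (\theta-\mu)S_mh=S_m\theta h+m\,h(m)K.
\label{rules}
\end{gather}
By \eqref{L}, $\tilde L$ arises from $L$ by replacing $\theta$ by $\theta-\mu$.
So two applications of \eqref{rules} yield
\begin{align*}
\tilde LS_mh-S_mLh
&=\Big(\big((\theta+c-1)h\big)(m)-m\big((\theta+b)h\big)(m)\Big)K
+m\,h(m)\,(D-\theta+\mu-a)K\\
&=(Nh)(m)\,K+m(1-m)h(m)\,DK,
\end{align*}
where we used $\theta K=(\mu-1)K+mDK$. The result is $O(R_h(m))$ as $m$
approaches the fixed endpoint. Let $m$ do so along a sequence on which
$R_h\to0$. Away from $y=x$ the first two $x$-derivatives of the kernel are
bounded by a constant times its absolute value. Hence, by dominated convergence,
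the left-hand side tends to $\pm(\tilde LSh-SLh)$, and this must vanish.

If both endpoints are fixed, integrate from $m$ to $M$, with $m,M\in I$. Then the
same identities hold with the boundary terms at $M$ subtracted from those at $m$,
and we conclude in the same way.
\end{proof}

\section{Fractional integral and generalized Stieltjes transforms for the six
solutions}\label{general}

\subsection{The change of variable}

Choose indices $i,j,k$ such that $p_i,p_j,p_k$ are distinct. Let $z(x)$ be the
M\"obius transformation which sends these points to $0,1,\iy$, respectively. It
is one of $x^{\pm1}$, $(1-x)^{\pm1}$, $(1-1/x)^{\pm1}$, and it maps $U_i,U_j,U_k$
onto $U_1,U_5,U_3$. Put $\ell(x):=x-p_k$ if $p_k$ is finite, and $\ell(x):=1$
otherwise. Then
\begin{gather}
z(x)-z(y)=\pm\frac{x-y}{\ell(x)\ell(y)},\qquad z'=\pm\ell^{-2},\qquad
z(1-z)=\pm x(1-x)\,\ell^{-3}.
\label{z}
\end{gather}
Define
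\begin{gather*}
\phi:=|z|^{e_i}\,|1-z|^{e_j},\qquad
A:=e_i+e_j+e_k,\qquad B:=e_i+e_j+e_{\bar k},\qquad C:=c_i.
\end{gather*}
Since the six exponents have sum $1$,
\begin{gather}
(C,\;A+B-C+1,\;A-B+1)=(c_i,c_j,c_k).
\label{ABC}
\end{gather}

The next lemma is the classical symmetry behind Kummer's 24 solutions. We derive
it from the theorem of Riemann and Papperitz \cite[Section~2.3]{AAR}: a monic
second order linear differential equation on the Riemann sphere, with at most
regular singularities at $0,1,\iy$ and no other singularities, is determined by
its three pairs of exponents.

\begin{Lemma}\label{sym}
With a sign which depends only on $z$, we have for all $C^2$ functions $h$
\begin{gather}
\ell\,L_{a,b,c}\big(\phi\cdot(h\circ z)\big)=\pm\,\phi\cdot\big((L_{A,B,C}h)\circ z\big).
\label{symL}
\end{gather}
Moreover,
\begin{gather}
(f_i,f_{\bar\imath},f_k,f_{\bar k},f_j,f_{\bar\jmath})(x;a,b,c)
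=\phi(x)\,(f_1,f_2,f_3,f_4,f_5,f_6)\big(z(x);A,B,C\big).
\label{symf}
\end{gather}
\end{Lemma}

\begin{proof}
Passing from $f=\phi\cdot(h\circ z)$ to $h$ lowers the exponents at $p_i$ by
$e_i$, lowers those at $p_j$ by $e_j$, and raises those at $p_k$ by $e_i+e_j$.
By \eqref{ABC} the new exponents are $(0,1-C)$, $(0,C-A-B)$ and $(A,B)$. So the
two operators in \eqref{symL} agree after division by their leading coefficients.
These are $\ell\,x(1-x)(z')^2\phi$ and $\pm z(1-z)\phi$, which are equal by
\eqref{z}.

Consider the identity for $f_n$ in \eqref{symf}, in the coordinate $\tau$ on
$U_n$. Each of $|z|$ and $|1-z|$ is a product of powers of $|\tau|$ and $1-\tau$.
Therefore both sides have the form $|\tau|^{e_n}g(\tau)$, with $g$ analytic on
$(-\iy,1)$ and, by \eqref{ABC}, $g(0)=1/\Ga(c_n)$. Both sides are annihilated by
$L_{a,b,c}$. For $c_n\notin\ZZ$ this determines the Taylor series of $g$, and the
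remaining cases follow by continuity.
\end{proof}

\subsection{The general formulas}

The triple $(c_i,c_j,c_k)$ determines $(a,b,c)$. From now on a tilde refers to
the parameters $(\tilde a,\tilde b,\tilde c)$ obtained by {\em lowering $c_i$ and
$c_j$ by $\mu$ and keeping $c_k$}. By \eqref{ABC} this means that $A$, $B$, $C$
are all lowered by $\mu$. Put
\begin{gather*}
u:=|\ell|^{-\mu-1}/\phi,\qquad v:=|\ell|^{\mu-1}/\tilde\phi.
\end{gather*}
The shift and the weights $u$, $v$ depend only on the unordered pair $\{i,j\}$.

In an integral of $f_n$, the symbol $\langle p,q\rangle$ will denote the arc
inside $U_n$ with endpoints $p$ and $q$, equipped with Lebesgue measure. It may
pass through $\iy$.

\begin{Theorem}\label{main}
For every choice of $i,j,k$ as above,
\begin{gather}
\int_{\langle p_j,x\rangle}u(y)f_{\bar\jmath}(y)\,\frac{|x-y|^{\mu-1}}{\Ga(\mu)}\,dy
=v(x)\tilde f_{\bar\jmath}(x)\nonumber\\
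\hspace*{60mm}(x\in U_j,\;\Re c_{\bar\jmath}>0,\;\Re\mu>0),
\label{I}\\
\int_{\langle p_k,x\rangle}u(y)f_k(y)\,\frac{|x-y|^{\mu-1}}{\Ga(\mu)}\,dy
=\frac{\Ga(A-\mu)}{\Ga(A)}\,v(x)\tilde f_k(x)\nonumber\\
\hspace*{60mm}(x\in U_k,\;\Re A>\Re\mu>0),
\label{II}\\
\int_{\langle p_k,x\rangle}u(y)f_i(y)\,\frac{|x-y|^{\mu-1}}{\Ga(\mu)}\,dy
=\frac{\Ga(A-\mu)\Ga(B-\mu)}{\Ga(A)\Ga(B)}\,v(x)\tilde f_i(x)\nonumber\\
\hspace*{60mm}(x\in U_i,\;\Re A,\Re B>\Re\mu>0),
\label{III}\\
\int_{\langle p_j,p_k\rangle}u(y)f_{\bar\jmath}(y)\,|x-y|^{\mu-1}\,dy
=\frac{\Ga(A-\mu)\Ga(B-\mu)}{\Ga(1-\mu)}\,v(x)\tilde f_i(x)\nonumber\\
\hspace*{60mm}(x\in U_i,\;\Re A,\Re B>\Re\mu,\;\Re c_{\bar\jmath}>0).
\label{IV}
\end{gather}
Here $x\ne0,1,\iy$. If $p_i$ is finite, then \eqref{III} and \eqref{IV} also hold
at $x=p_i$, with $v\tilde f_i$ extended by continuity.
\end{Theorem}

\begin{proof}
Let $f=\phi\cdot(h\circ z)$, and let $I$ be an open arc not containing $p_k$.
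By \eqref{z} the substitution $\eta=z(y)$ gives
\begin{gather}
\int_I u(y)f(y)\,|x-y|^{\mu-1}\,dy
=|\ell(x)|^{\mu-1}\int_{z(I)}h(\eta)\,|z(x)-\eta|^{\mu-1}\,d\eta.
\label{cov}
\end{gather}
Since $|\ell|^{\mu-1}=v\tilde\phi$, it follows from \eqref{symf} that
\eqref{I}--\eqref{IV} are the formulas \eqref{m1}--\eqref{m4} with parameters
$A,B,C$, taken at the point $z(x)$.
\end{proof}

There are twelve pairs $\{i,j\}$. The eight cases of \cite{K} are listed below,
and the other four arise by interchanging $a$ and $b$. As in \cite{K}, a name
such as $a+$, $c+$ means that $(\tilde a,\tilde b,\tilde c)=(a+\mu,b,c+\mu)$.
\begin{center}\small
\setlength\tabcolsep{4pt}
\begin{tabular}{|l||c|c|c|l|l|}
\hline
case&$i,j,k$&$A$&$B$&$u(y)$&$v(x)$\\
\hline
$c+$&$2,5,3$&$a-c+1$&$b-c+1$&$|y|^{c-1}$&$|x|^{c+\mu-1}$\\
$a+$, $c+$&$2,4,5$&$b-c+1$&$1-a$&$|y|^{c-1}|1-y|^{b-c-\mu}$&
$|x|^{c+\mu-1}|1-x|^{b-c}$\\
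$a+$, $b+$, $c+$&$2,6,3$&$1-b$&$1-a$&$|y|^{c-1}|1-y|^{a+b-c}$&
$|x|^{c+\mu-1}|1-x|^{a+b-c+\mu}$\\
\hline
$a-$&$3,5,1$&$a$&$a-c+1$&$|y|^{a-\mu-1}$&$|x|^{a-1}$\\
$a+$&$4,6,1$&$c-a$&$1-a$&$|y|^{c-a-\mu-1}|1-y|^{a+b-c}$&
$|x|^{c-a-1}|1-x|^{a+b-c+\mu}$\\
\hline
$a-$, $b-$, $c-$&$1,5,3$&$a$&$b$&$1$&$1$\\
$a-$, $c-$&$1,3,5$&$a$&$c-b$&$|1-y|^{a-\mu-1}$&$|1-x|^{a-1}$\\
$c-$&$1,6,3$&$c-b$&$c-a$&$|1-y|^{a+b-c}$&$|1-x|^{a+b-c+\mu}$\\
\hline
\end{tabular}
\end{center}
Within one case we may interchange $i$ and $j$, and we may replace $k$ by
$\bar k$, which interchanges $A$ and $B$. So \eqref{I} applies to
$f_{\bar\imath}$ and $f_{\bar\jmath}$, \eqref{II} to $f_k$ and $f_{\bar k}$, and
\eqref{III} to $f_i$ and $f_j$. This gives one formula for each solution in each
case: these are the 48 formulas of \cite[Sections~4 and~5]{K}. For $f_1$ the
three blocks of the table give Families I, II and III. Formula \eqref{IV} gives
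one transform for each of the 24 ordered pairs $(i,j)$, four for each solution
$f_{\bar\jmath}$: these are the formulas of \cite[Section~6]{K}. This proves (a)
and (b).

For instance, \eqref{IV} with $(i,j,k)=(5,2,3)$ and $w_n=\Ga(c_n)f_n$ becomes,
for $x>0$,
\begin{gather*}
\int_{-\iy}^0(-y)^{c-1}w_1(y;a,b,c)\,(x-y)^{\mu-1}\,dy\\
\qquad=\frac{\Ga(a-c-\mu+1)\Ga(b-c-\mu+1)\Ga(c)}{\Ga(a+b-c-\mu+1)\Ga(1-\mu)}\,
x^{c+\mu-1}\,w_5(x;a,b,c+\mu).
\end{gather*}

\section{Transmutation formulas in all cases}\label{trans}

Keep the notation of Section~\ref{general}. Let $x\ne0,1,\iy$, let $I$ be an open
arc not containing $p_k$, and write $f=\phi\cdot(h\circ z)$. Put
\begin{gather*}
(Tf)(x):=\frac1{v(x)}\int_I u(y)f(y)\,|x-y|^{\mu-1}\,dy.
\end{gather*}

\begin{Theorem}\label{mainT}
Suppose that $h$ satisfies the assumptions of Proposition~{\rm\ref{tr}} for the
interval $z(I)$, the point $z(x)$ and the parameters $A,B,C$. Then, at the
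point $x$,
\begin{gather}
\ell\,\tilde L\,Tf=T(\ell\,Lf).
\label{T}
\end{gather}
For $\mu=-n$ $(n=1,2,\ldots)$ the same identity holds for the differential
operator $Tf:=\tilde\phi\cdot(h^{(n)}\circ z)$.
\end{Theorem}

\begin{proof}
By \eqref{cov}, $Tf=\tilde\phi\cdot((Sh)\circ z)$. So \eqref{symL} and
Proposition~\ref{tr} give
\begin{gather*}
\ell\,\tilde L\,Tf
=\pm\,\tilde\phi\cdot\big((L_{A-\mu,B-\mu,C-\mu}\,Sh)\circ z\big)
=\pm\,\tilde\phi\cdot\big((S\,L_{A,B,C}\,h)\circ z\big)
=T(\ell\,Lf).
\end{gather*}
For the differential operator replace $S$ by $D^n$ and use \eqref{Dn}.
\end{proof}

To complete the proof of (c) we check that the assumptions made in
\cite[Section~4.4]{K} imply ours. There $I$ is the interval which belongs to
$f_1$ in one of the eight cases, and $f$ is $C^2$ on $I$ and near $x$. With
$i,j,k$ as in the table, the fixed endpoint of $I$ is $x_0=p_i=0$ in the first
block and $x_0=p_k$ in the other two. The weakest assumptions in \cite{K} are
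that $\Re\mu>2$ and that
\begin{gather}
|u|\,(1+|y|)^{\Re\mu-1}\Big(|f|+(1+|y|)\,|\ell f'|+|y(1-y)\,\ell f''|\Big)
\quad\text{is integrable at $y=x_0$.}
\label{hyp}
\end{gather}
We need only $\Re\mu>0$ and \eqref{hyp}.

The function $h$ is $C^2$, because $I$ can contain a singular point only in the
third block, where this point is $p_i$ and $e_i=0$. Since $\ell$ is bounded near
$x_0$, \eqref{hyp} makes $Tf$ and $T(\ell Lf)$ absolutely convergent. As
$1/|\eta|$ is not integrable at $z(x_0)\in\{0,\iy\}$, it remains to show that
$R_h(\eta)/|\eta|$ is integrable there.
\begin{itemize}
\item
Let $x_0=p_k$. We have $\eta\,d/d\eta=(z/z')\,d/dy$ with
$z/z'=O((1+|y|)|\ell|)$, and this operator sends $\phi$ to $O(|\phi|)$. So
\eqref{hyp} and \eqref{z} show that $|\eta|^{\Re\mu-1}(|h|+|\eta h'|)$ is
integrable at infinity. This function dominates $R_h/|\eta|$ up to a constant.
\item
Let $x_0=0$ and $i=2$. Then $h=|\eta|^{1-C}g$ with
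$g=|1-\eta|^{-e_j}(f\circ z^{-1})$, and \eqref{hyp} shows that
$|\eta|^{1-\Re C}(|g|+|g'|)$ is integrable at $0$. This function dominates
$R_h/|\eta|$ up to a constant, because
$Nh=\eta\,|\eta|^{1-C}\big((1-\eta)g'+(C-A-B)g\big)$.
\end{itemize}
This proves \cite[(4.13)]{K}, and also \cite[(1.6)]{K}, which is the case $c+$
with $f\in C^2([0,1))$ and $\Re c>0$.

\begin{Remark}
The kernel identities \cite[(4.12)]{K} now follow without computation. Since $D$
and $\theta$ have formal adjoints $-D$ and $-\theta-1$, the formal adjoint of
\eqref{L} is $L_{1-a,1-b,2-c}$. Apply \eqref{T} to test functions $f$ supported
in a fixed interval away from $0$, $1$ and $x$. It follows that, for all
$\mu\in\CC$,
\begin{gather*}
L_{\tilde a,\tilde b,\tilde c;\,x}\left(\frac{u(y)}{v(x)}\,|x-y|^{\mu-1}\right)
=L_{1-a,1-b,2-c;\,y}\left(\frac{u(y)\,\ell(y)}{v(x)\,\ell(x)}\,|x-y|^{\mu-1}\right),
\end{gather*}
where the last subscript indicates the variable of differentiation.
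\end{Remark}

\section{The twelve Euler type integrals}\label{euler}

Six of the representations in (d) are given by \eqref{E}. For the other six take
$(i,j,k)=(2,5,4)$ in \eqref{symf}. Then $z=x$, $\phi=|x|^{1-c}$ and
$(A,B,C)=(b-c+1,a-c+1,2-c)$. Formula \eqref{E} with parameters $A,B,C$ becomes
\begin{gather}
\gamma_nf_n(x)=|x|^{1-c}\int_{J_m(x)}|t|^{b-1}\,|1-t|^{-a}\,|x-t|^{c-b-1}\,dt,
\end{gather}
where $m=2,1,4,3,5,6$ for $n=1,\ldots,6$, respectively. Here
$x\in U_n\setminus\{p_n\}$, and the constraints on the parameters are those of
\eqref{E}. This proves (d).

\begin{Remark}
A reader who compares our formulas with \cite{K} should allow for a few misprints
there. In the row $a+$, $b+$, $c+$ of the table in Section~4.4, and in the second
formula of each of the cases $a+$ and $b+$ in Section~6, the exponent of $1-x$
should be $a+b-c+\mu$. In the two integrals for $w_4$ in Section~7,
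$\Ga(-a)\Ga(b+1)$ should be $\Ga(1-a)\Ga(b)$, with constraints $\Re a<1$ and
$\Re b>0$. Powers of quantities which can be negative are to be read with
absolute values.
\end{Remark}

\end{document}
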